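\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}[section]

\newcommand{\Ga}{\ensuremath{\Gamma}}
\newcommand{\ts}{\theta^{*}}

\begin{document}

\title{Connectivity of any two consecutive subconstituents\\
of a $Q$-polynomial distance-regular graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Ga$ be a $Q$-polynomial distance-regular graph whose diameter $d$ and valency are at least $3$. Cioab\u{a}, Koolen and Terwilliger proved that the last two subconstituents of $\Ga$ together induce a connected subgraph. We prove the same for any two consecutive subconstituents, apart from exceptions in the Odd graphs and the generalized hexagons, which we determine exactly. For the last two subconstituents we show that the diameter of the subgraph is at most $d+1$, and that this is best possible for every $d$.
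\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. We begin by fixing notation, and refer to \cite{BCN,DKT} for background. Let $\Ga$ be a connected graph with vertex set $X$, distance function $\partial$ and diameter $d$. A {\em geodesic} is a shortest path. For $\gamma\in X$ put $\Ga_i(\gamma)=\{x\in X:\partial(\gamma,x)=i\}$; the graph induced on this set is the {\em $i$-th subconstituent} with respect to $\gamma$. We call $\Ga$ {\em distance-regular} if $p^h_{ij}=|\Ga_i(x)\cap\Ga_j(y)|$ depends only on $i$, $j$ and $h=\partial(x,y)$. From now on $\Ga$ is distance-regular with valency $k\geq 3$. We write $c_i=p^i_{1,i-1}$, $a_i=p^i_{1i}$ and $b_i=p^i_{1,i+1}$. The $c_i$ are nondecreasing, the $b_i$ are nonincreasing, and $c_i\leq b_j$ for $i+j\leq d$.

The distance matrices $A_0,\dots,A_d$ span the Bose--Mesner algebra of $\Ga$. Let $E$ be a primitive idempotent of this algebra. Then $\Ga$ is {\em $Q$-polynomial} (with respect to $E$) if the primitive idempotents have an ordering $E_0,E_1=E,E_2,\dots,E_d$ in which $E_i$ is an entrywise polynomial of degree $i$ in $E$.

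Two families will play a special role. The {\em Odd graph} $O_{d+1}$ is the disjointness graph on the $d$-subsets of a $(2d+1)$-set; it is $Q$-polynomial with diameter $d$. By a {\em generalized hexagon} of order $(s,t)$ we mean a distance-regular graph of diameter $3$ with $c_2=1$, $c_3=t+1$, $a_1=a_2=s-1$ and $k=s(t+1)$ (see \cite[Section 6.5]{BCN}). Those of order $(1,t)$ or $(s,s^3)$ are $Q$-polynomial.

In a primitive strongly regular graph every second subconstituent is connected and has diameter at most three \cite{GGHR}. For larger $d$, Cioab\u{a} and Koolen \cite{CK} gave an eigenvalue condition for the complement of a ball to be connected. They asked whether $\Ga_{d-1}(\gamma)\cup\Ga_d(\gamma)$ is connected for every primitive $\Ga$, and proved this for $d\in\{3,4\}$. Cioab\u{a}, Koolen and Terwilliger \cite{CKT} proved that this set is connected whenever $\Ga$ is $Q$-polynomial and $d\geq3$. They also observed that $\Ga_1(\gamma)\cup\Ga_2(\gamma)$ is disconnected in $O_{d+1}$. This suggests the following problem.

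\begin{problem}
For which $Q$-polynomial graphs $\Ga$ and which $i$ is the subgraph induced on $\Ga_i(\gamma)\cup\Ga_{i+1}(\gamma)$ connected?
\end{problem}

Our main result is a complete answer. The theorem of \cite{CKT} is the case $i=d-1$.

\begin{theorem}\label{main}
Let $\Ga$ be a $Q$-polynomial distance-regular graph with $d\geq3$ and $k\geq 3$. Let $\gamma\in X$ and $0\leq i\leq d-1$. The subgraph induced on $\Ga_i(\gamma)\cup\Ga_{i+1}(\gamma)$ is disconnected if and only if
\begin{enumerate}
\item[\rm(i)] $\Ga$ is the Odd graph $O_{d+1}$ and $1\leq i\leq d-2$, or
\item[\rm(ii)] $\Ga$ is a generalized hexagon and $i=1$.
\end{enumerate}
\end{theorem}

We also strengthen the conclusion of \cite{CKT} from connectivity to an optimal diameter bound. The bound holds for the complement of any ball.

\begin{theorem}\label{geo}
Let $\Ga$ and $\gamma$ be as in Theorem \ref{main}, and put $F_j=\{x\in X:\partial(\gamma,x)\geq j\}$. Let $0\leq j\leq d-1$. Any $y\in F_{j+1}$ and $z\in F_j$ are joined by a geodesic of $\Ga$ contained in $F_j$. Consequently the subgraph induced on $F_j$ has diameter at most $d+1$. Equality holds for $\Ga=O_{d+1}$ and $j=d-1$.
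\end{theorem}

Both proofs rest on Terwilliger's balanced set condition \cite{T,T2}. The idea of testing this condition against a base vertex in order to control paths comes from Lewis \cite{Lewis} and from \cite{CKT}. For $i=d-1$ such a test leads directly to a contradiction. For smaller $i$ it only shows that certain sets of geodesics split into two parts of prescribed sizes, and most of our work goes into analyzing this splitting. To identify the exceptional graphs we use theorems of Miklavi\v{c} \cite{M} and of De Bruyn and Vanhove \cite{DV}.

\section{Proof of the main result}

In the rest of the paper $d\geq3$ and $\Ga$ is $Q$-polynomial with respect to $E=|X|^{-1}\sum_h\ts_hA_h$. For $x\in X$ let $\bar x$ be $|X|^{1/2}$ times column $x$ of $E$, so that $\langle\bar x,\bar y\rangle=\ts_{\partial(x,y)}$.

\begin{theorem}[Terwilliger \cite{T,T2}]\label{Ter}
The scalars $\ts_0,\dots,\ts_d$ are distinct. If $\partial(x,y)=h\geq1$ and $0\leq i,j\leq d$, then
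\begin{equation}\label{bal}
\sum_{v\in\Ga_i(x)\cap\Ga_j(y)}\bar v-\sum_{w\in\Ga_j(x)\cap\Ga_i(y)}\bar w
=p^h_{ij}\frac{\ts_i-\ts_j}{\ts_0-\ts_h}(\bar x-\bar y).
\end{equation}
\end{theorem}

Since $\|\bar x-\bar y\|^2=2(\ts_0-\ts_h)$, we have $\ts_0>\ts_h$ for $1\leq h\leq d$, and $x\mapsto\bar x$ is injective. We will need three further known results.

\begin{theorem}\label{known}
The following hold.
\begin{enumerate}
\item[\rm(a)] {\rm\cite{M}} If $\Ga$ has girth $6$, then $\Ga$ is $O_{d+1}$ or a generalized hexagon of order $(1,k-1)$.
\item[\rm(b)] {\rm\cite{DV}} Suppose that $\Ga$ is a thick regular near $2d$-gon, that is, $\Ga$ has no induced $K_{1,1,2}$, $a_1>0$, and $a_j=a_1c_j$ for $1\leq j\leq d$. If $d\geq4$, then $\Ga$ is a Hamming graph or a dual polar graph, so $c_2\geq2$.
\item[\rm(c)] {\rm\cite[Thm 8.4.1, Prop 6.2.1]{BCN}} Suppose that $\ts_j-\ts_{j+1}=q^{-j}(\ts_0-\ts_1)$ for $0\leq j\leq d-1$, where $q\neq0,-1$. Then $q$ is an integer and $\Ga$ has classical parameters: with $[j]=1+q+\dots+q^{j-1}$, there are real $\alpha,\nu$ such that
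\[
c_j=[j](1+\alpha[j-1]),\qquad b_j=([d]-[j])(\nu-\alpha[j]).
\]
\end{enumerate}
\end{theorem}

For $\partial(x,y)=h\geq1$ put $C(x,y)=\Ga_1(x)\cap\Ga_{h-1}(y)$. A special case of \eqref{bal} is
\begin{equation}\label{balC}
\sum_{v\in C(x,y)}\bar v-\sum_{w\in C(y,x)}\bar w=c_hr_h(\bar x-\bar y),
\qquad r_h=\frac{\ts_1-\ts_{h-1}}{\ts_0-\ts_h}.
\end{equation}
Define $\beta$ by $\beta+1=1/r_3$.

\begin{lemma}\label{random}
Let $x,y,v\in X$. Choose a geodesic $x=x_0,\dots,x_n=y$ uniformly at random, and let $m_j$ be the expected value of $\ts_{\partial(x_j,v)}$. Then
\begin{equation}\label{rec}
m_j-m_{j+3}=(\beta+1)(m_{j+1}-m_{j+2})\qquad(0\leq j\leq n-3).
\end{equation}
\end{lemma}
\begin{proof}
Given $x_j$ and $x_{j+3}$, the vertex $x_{j+1}$ is uniform in $C(x_j,x_{j+3})$ and $x_{j+2}$ is uniform in $C(x_{j+3},x_j)$. Apply \eqref{balC} to $x_j,x_{j+3}$, take the inner product with $\bar v$, and average.
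\end{proof}

With $v=x$ and $n=d$ we recover the well-known fact that $\ts_0,\dots,\ts_d$ satisfy \eqref{rec}. We use this recurrence to define $\ts_j$ for all integers $j$, and put
\[
\delta_j=\ts_j-\ts_{j+1},\qquad \sigma_j=\ts_{j-1}-\ts_{j+1}=\delta_{j-1}+\delta_j,\qquad
\varepsilon=\delta_1^2-\delta_0\delta_2 .
\]
Then
\begin{gather}
\delta_{j-1}+\delta_{j+1}=\beta\delta_j,\qquad
\sigma_{j-1}+\sigma_{j+1}=\beta\sigma_j,\qquad
\sigma_j+\sigma_{j+1}=(\beta+2)\delta_j,\label{id1}\\
(\beta+1)\delta_j=\delta_{j-1}+\sigma_{j+1}=\sigma_j+\delta_{j+1}.\label{id2}
\end{gather}
By Theorem \ref{Ter}, $\delta_j\neq0$ for $0\leq j\leq d-1$ and $\sigma_j\neq0$ for $1\leq j\leq d-1$. Writing out $\ts_0-\ts_h$ for $h=1,\dots,5$ gives
\begin{equation}\label{pos}
\begin{gathered}
\delta_0>0,\qquad \sigma_1>0,\qquad (\beta+1)\delta_1>0,\\
\beta\sigma_2>0\ \text{ if }d\geq4,\qquad (\beta^2+\beta-1)\delta_2>0\ \text{ if }d\geq5.
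\end{gathered}
\end{equation}
If $\varepsilon=0$, then $\delta_j=\delta_0q^{-j}$ with $q=\delta_0/\delta_1\neq-1$, so Theorem \ref{known}(c) applies.

The next lemma counts kites and parallelograms. Similar counts were made by Terwilliger \cite{T3} and Miklavi\v{c} \cite{M0}.

\begin{lemma}\label{kappa}
Let $1\leq j\leq d-1$ and $x\in X$, and let $u\in\Ga_{j-1}(x)$ and $y\in\Ga_{j+1}(x)$ be at distance $2$. Put
\[
\kappa=|\Ga_1(u)\cap\Ga_2(y)\cap\Ga_{j-1}(x)|,\qquad
\kappa'=|\Ga_2(u)\cap\Ga_1(y)\cap\Ga_j(x)|.
\]
Then $0\leq\kappa,\kappa'\leq a_2$ and
\begin{equation}\label{k1}
\kappa\delta_{j-1}+(a_2-\kappa')\delta_j=a_2\delta_1\sigma_j/\sigma_1 .
\end{equation}
For $j=2$ this reads
\begin{equation}\label{k2}
\kappa\delta_1-\kappa'\delta_2=a_2\varepsilon/\sigma_1 .
\end{equation}
Moreover,
\begin{equation}\label{k3}
\sigma_1-c_2\sigma_2+a_2\varepsilon/\sigma_1=-c_3\sigma_3/(\beta+1).
\end{equation}
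\end{lemma}
\begin{proof}
The $a_2$ vertices of $\Ga_1(u)\cap\Ga_2(y)$ lie in $\Ga_{j-1}(x)\cup\Ga_j(x)$, and those of $\Ga_2(u)\cap\Ga_1(y)$ lie in $\Ga_j(x)\cup\Ga_{j+1}(x)$. Apply \eqref{bal} to these two sets and take the inner product with $\bar x$. This gives \eqref{k1}, and hence \eqref{k2}. Now let $j=2$. The inner product of \eqref{balC} with $\bar u$ gives
\[
\bigl(\ts_0+\kappa\ts_1+(c_3-1-\kappa)\ts_2\bigr)
-\bigl(c_2\ts_1+\kappa'\ts_2+(c_3-c_2-\kappa')\ts_3\bigr)=\frac{c_3\delta_1}{\beta+1}.
\]
The left side is $\sigma_1-c_2\sigma_2+\kappa\delta_1-\kappa'\delta_2+c_3\delta_2$. So \eqref{k3} follows from \eqref{k2} and \eqref{id2}.
\end{proof}

The next two lemmas are needed in full only for Theorem \ref{geo}.

\begin{lemma}\label{rh}
We have $r_h\neq r_{h+1}$ for $1\leq h\leq d-1$. If $1\leq j\leq d-1$ and $1\leq h\leq\min(2j,d)$, then $\delta_{j-1}\neq r_h\delta_j$.
\end{lemma}
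\begin{proof}
Define $\lambda_m$ for all integers $m$ by $\lambda_0=0$, $\lambda_1=1$ and $\lambda_{m-1}+\lambda_{m+1}=\beta\lambda_m$. By induction $\lambda_m^2-\lambda_{m-1}\lambda_{m+1}=1$. We have
\begin{gather*}
\ts_{j-m}-\ts_{j+m}=\lambda_m\sigma_j,\qquad
\ts_{j-m}-\ts_{j+m+1}=(\lambda_m+\lambda_{m+1})\delta_j,\\
\delta_{j-m}=\lambda_m\delta_{j-1}-\lambda_{m-1}\delta_j.
\end{gather*}
Indeed these hold for $m=0,1$, and each side satisfies the recurrence of $\lambda_m$, because $\ts_{l-1}-\beta\ts_l+\ts_{l+1}$ is independent of $l$. Therefore
\[
r_{2m}=\frac{\lambda_{m-1}}{\lambda_m},\qquad
r_{2m+1}=\frac{\lambda_{m-1}+\lambda_m}{\lambda_m+\lambda_{m+1}}.
\]
Two consecutive such fractions differ by the reciprocal of the product of their denominators, so $r_h\neq r_{h+1}$. The equation $\delta_{j-1}=r_h\delta_j$ says that $\delta_{j-m}=0$ if $h=2m$, and that $\sigma_{j-m}=0$ if $h=2m+1$. Both are impossible for $h\leq2j$.
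\end{proof}

\begin{lemma}\label{c3}
If $j\geq1$ and $2j+1\leq d$, then $c_{2j+1}>c_j$. In particular $c_3\geq2$ {\rm(cf.\ \cite{Lewis})}.
\end{lemma}
\begin{proof}
Suppose that $c_{2j+1}=c_j$, so that $c_j=c_{j+1}=c_{j+2}$. Let $x_0,\dots,x_{j+2}$ be a geodesic. Then $C(x_l,x_{j+1})=C(x_l,x_{j+2})$ for $l=0,1$, and $C(x_l,x_1)=C(x_l,x_0)$ for $l=j+1,j+2$. Add the equations \eqref{balC} for $(x_0,x_{j+2})$ and $(x_1,x_{j+1})$, and subtract those for $(x_0,x_{j+1})$ and $(x_1,x_{j+2})$. The left sides cancel, leaving
\begin{equation}\label{rigid}
(r_{j+2}-r_{j+1})(\bar x_0-\bar x_{j+2})=(r_{j+1}-r_j)(\bar x_1-\bar x_{j+1}).
\end{equation}
By Lemma \ref{rh}, $x_{j+2}$ is determined by $x_0,\dots,x_{j+1}$. Hence $c_j\leq b_{j+1}=1$, and so $c_3=1$. We may therefore take $j=1$, and then $b_2=1$. As $k\geq3$, the vertex $x_2$ has a neighbor $v\in\Ga_2(x_0)$, and $\partial(v,x_3)=2$ because $c_3=1$. The inner product of \eqref{rigid} with $\bar v$ shows that $v$ is adjacent to $x_1$, so $a_1>0$. But a common neighbor of $x_2$ and $x_3$ contradicts either $c_3=1$ or $b_2=1$.
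\end{proof}

Now fix $\gamma\in X$, and write $\Ga_j=\Ga_j(\gamma)$ and $B_i=\Ga_i\cup\Ga_{i+1}$. Clearly $B_0$ is connected, so let $1\leq i\leq d-1$. A {\em splitting} of $B_i$ is a coloring of $B_i$ with two colors, both used, in which adjacent vertices have the same color. Thus $B_i$ is disconnected if and only if it has a splitting, and then both colors occur in each of $\Ga_i$ and $\Ga_{i+1}$. Given a splitting, a vertex outside $B_i$ is {\em mixed} if it has neighbors of both colors. A {\em split pair} is a pair $(y,z)\in\Ga_{i+1}\times\Ga_i$ of differently colored vertices with $\partial(y,z)\leq3$. For a split pair put
\begin{align*}
Y^+&=C(y,z)\cap\Ga_{i+2},& Z^+&=C(z,y)\cap\Ga_{i+1},\\
Y^-&=C(y,z)\cap\Ga_{i},& Z^-&=C(z,y)\cap\Ga_{i-1},
\end{align*}
and $n^{\pm}=|Y^{\pm}|$.

\begin{lemma}\label{pair}
A split pair satisfies $\partial(y,z)=3$, $|Z^\pm|=n^\pm$ and
\begin{equation}\label{npm}
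n^++n^-=c_3,\qquad n^+\sigma_{i+2}+n^-\sigma_{i-1}=0 .
\end{equation}
The vertices of $Y^+$ are mixed. If $n^->0$, then $n^+\geq c_2$ and $n^-\geq c_2$.
\end{lemma}
\begin{proof}
Every path from $y$ to $z$ leaves $B_i$. Hence $\partial(y,z)=3$, and every geodesic $y,v,w,z$ has $(v,w)\in Y^+\times Z^+$ or $(v,w)\in Y^-\times Z^-$. In the first case $v$ is mixed. The bipartite graph formed by the edges between $C(y,z)$ and $C(z,y)$ is $c_2$-regular. So $|Z^\pm|=n^\pm$, each $n^\pm$ is zero or at least $c_2$, and $n^++n^-=c_3$. The inner product of \eqref{balC} with $\bar\gamma$ gives
\[
(\beta+1)(n^+\delta_{i+1}+n^-\delta_{i-1})=(n^++n^-)\delta_i,
\]
which is the second equation of \eqref{npm}, by \eqref{id2}. Suppose that $n^->0$. If $i\geq2$, then $\sigma_{i-1}\neq0$ and so $n^+>0$. If $i=1$, then $Z^-=\{\gamma\}$, and $n^+>0$ by Lemma \ref{c3}.
\end{proof}

The next lemma is proved by a variant of the argument in \cite{CKT}.

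\begin{lemma}\label{mixed}
Every splitting of $B_i$ has a mixed vertex in $\Ga_{i-1}$, a split pair with $n^+,n^-\geq c_2$, and a mixed vertex in $\Ga_{i+2}$. In particular $i\leq d-2$.
\end{lemma}
\begin{proof}
Suppose that $u\in\Ga_{i-1}$ has neighbors $z,z'$ of different colors, and let $y\in\Ga_{i+1}$ be adjacent to $z'$. Then $(y,z)$ is a split pair with $u\in Z^-$, and Lemma \ref{pair} gives the other assertions. We show that $u$ exists by induction on $i$. For $i=1$ take $u=\gamma$.

Let $i\geq2$ and suppose that no vertex of $\Ga_{i-1}$ is mixed. Give each of them the color of its neighbors in $\Ga_i$. Assume that adjacent vertices $u,u'\in\Ga_{i-1}$ get different colors, and pick $y\in\Ga_{i+1}\cap\Ga_2(u')$. Since $y$ has the color of $u'$, no path of length at most $3$ from $y$ to $u$ enters $u$ from $\Ga_i$. Thus $\partial(y,u)=3$, $C(u,y)\subseteq\Ga_{i-1}$ and $C(y,u)\subseteq\Ga_i$. The inner product of \eqref{balC} with $\bar\gamma$ gives $(\beta+1)\delta_{i-1}=\sigma_i$. By \eqref{id2} this means $\delta_{i-2}=0$, which is false. So we have a splitting of $B_{i-1}$. By induction some vertex of $\Ga_{i+1}$ has neighbors of both colors in $\Ga_i$, and this is impossible in a splitting of $B_i$.
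\end{proof}

\begin{lemma}\label{first}
If $B_1$ is disconnected, then $\Ga$ is $O_{d+1}$ or a generalized hexagon.
\end{lemma}
\begin{proof}
Take $z,z'\in\Ga_1$ in different components. Every path of length at most $3$ between them passes through $\gamma$. So $c_2=1$, and each neighbor of $z$ in $\Ga_2(z')$ is adjacent to $\gamma$, whence $a_2\leq a_1$. For any geodesic $x_0,x_1,x_2$, the $a_1$ common neighbors of $x_1,x_2$ lie in $\Ga_2(x_0)$, because $c_2=1$. Hence $a_2=a_1$, and
\begin{equation}\label{star}
\text{every neighbor of $x_2$ in $\Ga_2(x_0)$ is adjacent to $x_1$.}
\end{equation}
If $a_1=0$, then $\Ga$ has girth $6$ since $c_3\geq2$, and we are done by Theorem \ref{known}(a).

Let $a_1>0$. Take a geodesic $x,u,w,y$ and apply Lemma \ref{kappa} with $j=2$. By \eqref{star}, a vertex counted by $\kappa$ would be adjacent to $w$ as well as to $x$, contrary to $c_2=1$. A vertex counted by $\kappa'$ would be adjacent to $w$ and then to $u$, again by \eqref{star}, although it lies in $\Ga_2(u)$. So $\kappa=\kappa'=0$, and $\varepsilon=0$ by \eqref{k2}. The formulas of Theorem \ref{known}(c) give
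\[
a_1c_j-a_j=[j][j-1]\,\alpha\,(a_1+q+1)\qquad(1\leq j\leq d).
\]
This vanishes for $j=2$, and hence for all $j$. So $\Ga$ is a thick regular near $2d$-gon with $c_2=1$. Theorem \ref{known}(b) forces $d=3$, and $\Ga$ is a generalized hexagon.
\end{proof}

\begin{lemma}\label{middle}
If $2\leq i\leq d-2$ and $B_i$ is disconnected, then $\Ga$ is $O_{d+1}$.
\end{lemma}
\begin{proof}
Fix a splitting of $B_i$ and a split pair $(y,z)$ with $n^+,n^-\geq c_2$. By \eqref{npm}, $\sigma_{i-1}$ and $\sigma_{i+2}$ are nonzero and of opposite signs. Hence \eqref{npm} determines $n^+$ and $n^-$, and they are the same for all split pairs. Step 1 settles the case $a_2=0$, and the remaining steps exclude $a_2>0$.

\medskip\noindent{\em Step 1: if $a_2=0$, then $\Ga$ is $O_{d+1}$.}
For a geodesic $x_0,x_1,x_2,x_3$, a common neighbor of $x_1,x_2$ would lie in $\Ga_2(x_0)$ or $\Ga_2(x_3)$. So $a_1=0$. Suppose that $c_2\geq2$. For each edge $uv$, the edges between $\Ga_1(u)\setminus\{v\}$ and $\Ga_1(v)\setminus\{u\}$ form a $(c_2-1)$-regular bipartite graph, which has a perfect matching.

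Let $u\in\Ga_{i-1}$ be mixed, let $N,N'$ be the two color classes of its neighbors in $\Ga_i$, and take $v\in N$. The matching sends the neighbors of $v$ in $\Ga_{i+1}$ into $N$. So $|N|\geq b_i$, and by symmetry $|N'|\geq b_i$. The matching also sends $N'$ into $(\Ga_1(v)\cap\Ga_{i-1})\setminus\{u\}$. Therefore $b_i<c_i$. The same argument at a mixed vertex of $\Ga_{i+2}$, with the order of the layers reversed, gives $c_{i+1}<b_{i+1}$. Now $b_i<c_i\leq c_{i+1}<b_{i+1}\leq b_i$, a contradiction. So $c_2=1$ and $\Ga$ has girth $6$. As $d\geq4$, Theorem \ref{known}(a) shows that $\Ga$ is $O_{d+1}$.

\medskip\noindent{\em Step 2: $(\beta+1)\sigma_3<0$.}
Put
\[
f=\frac{\bar y-\bar z}{\beta+1},\qquad
g^\pm=\frac1{n^\pm}\Bigl(\sum_{v\in Y^\pm}\bar v-\sum_{w\in Z^\pm}\bar w\Bigr).
\]
Comparing distances from $\gamma$, we see that all distances between $Y^+$ and $Y^-$, or between $Z^+$ and $Z^-$, equal $2$, and that those between $Y^+$ and $Z^-$ equal $3$. Those between $Z^+$ and $Y^-$ also equal $3$, since $Z^+\times Y^-$ consists of split pairs. So $\langle g^+,g^-\rangle=2\delta_2$. Also $\langle g^\pm,f\rangle=\langle f,f\rangle=2\delta_1/(\beta+1)$. By \eqref{balC} we have $n^+(g^+-f)+n^-(g^--f)=0$. Hence
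\[
0\geq\langle g^+-f,\,g^--f\rangle=2\delta_2-\frac{2\delta_1}{\beta+1}=\frac{2\sigma_3}{\beta+1},
\]
and $\sigma_3\neq0$ because $d\geq4$.

\medskip\noindent{\em Step 3: let $J$ be the convex hull of $\{0,\delta_3,\sigma_3\}$. Then $\sigma_4/(\beta+1)\in J$. If $i\geq3$, then $\sigma_5\in\beta(\beta+1)J$. If $i=2$, then $\beta=-2$.}

Pick $y'\in Z^+$ and $u\in Z^-$, so that $y,y',u$ are mutually at distance $2$. Let $n\in\{3,4\}$ with $n\leq i+1$, and pick $v\in\Ga_{i+1-n}$ on a geodesic from $u$ to $\gamma$. Then $\partial(y,v)=\partial(y',v)=n$. Choose a geodesic $y=x_0,\dots,x_n=v$ uniformly at random, and let $\mu_j$ be the expected value of $\ts_{\partial(x_j,y')}-\ts_{j+2}$. Since $(y',x_1)$ is a split pair, $\partial(x_1,y')=3$ and $\partial(x_2,y')\in\{2,3,4\}$. Thus
\[
\mu_0=\mu_1=0,\qquad\mu_2\in J,\qquad\mu_n=\sigma_{n+1}.
\]
By Lemma \ref{random} the $\mu_j$ satisfy \eqref{rec}. So $\mu_3=(\beta+1)\mu_2$, and $\mu_4=\beta(\beta+1)\mu_2$ if $n=4$. This proves the first two assertions.

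Let $i=2$. The split pair $(y',x_1)$ has $n^-\geq c_2$, so all $c_2$ neighbors of $x_1$ in $\Ga_1$ are at distance $2$ from $y'$. Hence $\mu_2=\sigma_3$ and $\sigma_4=(\beta+1)\sigma_3$. By \eqref{id1} we get $0=\sigma_2+\sigma_3=(\beta+2)\delta_2$.

\medskip\noindent{\em Step 4: $\delta_1<0$ and $\sigma_3>0$.}
Suppose that $\delta_1>0$. Then $\beta>-1$ by \eqref{pos}. So $\sigma_3<0$ by Step 2, and $i\geq3$, $d\geq5$ by Step 3. By Step 3 and \eqref{id2},
\[
\frac{\sigma_4}{\beta+1}=\delta_3-\frac{\delta_2}{\beta+1}\in J.
\]
If $\delta_2>0$, then this number is less than $\delta_3=\min J$. So $\delta_2<0$, and the number exceeds both $\delta_3$ and $\sigma_3$. It follows that $\max J=0$ and $\sigma_4\leq0$. By \eqref{pos}, $\beta\sigma_2>0$. If $\beta$ and $\sigma_2$ were negative, then $\sigma_4=\beta\sigma_3-\sigma_2$ would be positive. So $\beta>0$, and $\sigma_5\leq0$ by Step 3. On the other hand $\beta^2+\beta-1<0$ by \eqref{pos}, and \eqref{id1} yields
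\[
\sigma_5=(\beta^2+\beta-1)\sigma_3-\beta(\beta+2)\delta_2>0.
\]
This contradiction shows that $\delta_1<0$. Then $\beta<-1$, and $\sigma_3>0$ by Step 2.

\medskip
For the rest of the proof we assume that $a_2>0$.

\medskip\noindent{\em Step 5: $i\geq3$, $\varepsilon=0$ and $c_2=1$.}
If $\delta_2<0$, then for $j=2$ the right side of \eqref{k1} is positive and the left side is not. So $\delta_2>0$, and $\varepsilon\leq0$ by \eqref{k2}. Since $\sigma_1>0$ we have $\delta_0>|\delta_1|$, and
\[
-\beta=\frac{\delta_0+\delta_2}{|\delta_1|}\geq\frac{\delta_0}{|\delta_1|}+\frac{|\delta_1|}{\delta_0}>2.
\]
In particular $i\geq3$ by Step 3. Write $\beta=-\rho-\rho^{-1}$ with $\rho>1$. By \eqref{id1} there are real $K,L$ such that $\delta_j=(-1)^je_j$ and $\sigma_j=(-1)^{j-1}\tau_j$, where
\[
e_j=K\rho^{-j}+L\rho^j,\qquad \tau_j=e_{j-1}-e_j=(\rho-1)(K\rho^{-j}-L\rho^{j-1}).
\]
From $\varepsilon=-KL(\rho-\rho^{-1})^2\leq0$, $e_0>0$ and $\tau_3>0$ we get $K>0$ and $L\geq0$. Equation \eqref{npm} becomes $n^+\tau_{i+2}=n^-\tau_{i-1}$. We claim that
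\begin{equation}\label{ratio}
\max(n^+/n^-,\,n^-/n^+)\geq\tau_0/\tau_3 .
\end{equation}

If $L=0$, then both sides equal $\rho^3$. Let $L>0$. Put $\omega=\log\rho$ and define $\zeta$ by $K=L\rho^{2\zeta-1}$. Up to positive constant factors,
\[
e_j=\cosh\bigl(\omega(\zeta-j-\tfrac12)\bigr),\qquad \tau_j=\sinh\bigl(\omega(\zeta-j)\bigr).
\]
So $\zeta>3$. The function $\phi(\xi)=\sinh(\omega\xi)/\sinh(\omega(\xi-3))$ decreases for $\xi>3$, and $\tau_0/\tau_3=\phi(\zeta)$. As $\tau_{i-1}\tau_{i+2}>0$, either $\zeta>i+2$ or $\zeta<i-1$. In the first case $n^+/n^-=\phi(\zeta-i+1)\geq\phi(\zeta)$. In the second case $n^-/n^+=\phi(i+2-\zeta)$, so it suffices to show that $i+2\leq2\zeta$. Equation \eqref{k1} with $j=i+1$ gives
\[
a_2e_1\tau_{i+1}/\tau_1=(a_2-\kappa')e_{i+1}-\kappa e_i\geq-a_2e_i,
\]
which rearranges to $e_{i+1}/e_i\leq e_0/e_1$. In terms of the strictly increasing function $\psi(\xi)=\cosh(\omega(\xi+1))/\cosh(\omega\xi)$, this says $\psi(i+\frac12-\zeta)\leq\psi(\zeta-\frac32)$. Hence $i+2\leq2\zeta$, and \eqref{ratio} is proved.

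Since $n^+,n^-\geq c_2$, it follows from \eqref{ratio} and \eqref{id1} that
\[
c_3\tau_3\geq c_2(\tau_0+\tau_3)=c_2\,|\beta+1|\,(\tau_1+\tau_2).
\]
By \eqref{k3}, $c_3\tau_3=|\beta+1|(\tau_1+c_2\tau_2+a_2\varepsilon/\sigma_1)$. Therefore $0\geq a_2\varepsilon/\sigma_1\geq(c_2-1)\tau_1\geq0$, so $\varepsilon=0$ and $c_2=1$.

\medskip\noindent{\em Step 6: the final contradiction.}
We first show that $c_{i+2}\leq c_3c_i$. Let $w\in\Ga_{i+2}$ be mixed, and let $N,N'$ be the color classes of its $c_{i+2}$ neighbors in $\Ga_{i+1}$. The set $U=\Ga_{i-1}\cap\Ga_3(w)$ has $c_{i+2}c_{i+1}c_i/c_3$ elements. Each $u\in U$ is at distance $2$ from exactly $c_3$ vertices of $N\cup N'$; let $t_u$ of them lie in $N$. Each vertex of $N$ is at distance $2$ from $c_{i+1}c_i$ vertices of $U$, so the mean of $t_u$ is $c_3|N|/c_{i+2}$.

Let $v\in N$ and $v'\in N'$. Each of the $c_{i+1}$ neighbors of $v$ in $\Ga_i$ forms a split pair with $v'$, and so has a neighbor in $\Ga_{i-1}\cap\Ga_2(v')$. These neighbors are distinct because $c_2=1$. Thus at least $c_{i+1}$ vertices of $U$ are at distance $2$ from both $v$ and $v'$. By double counting and concavity,
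\[
|N||N'|\,c_{i+1}\leq\sum_{u\in U}t_u(c_3-t_u)\leq|U|\,\frac{c_3^2|N||N'|}{c_{i+2}^2},
\]
and this gives $c_{i+2}\leq c_3c_i$.

Since $\varepsilon=0$, we have $L=0$ and Theorem \ref{known}(c) applies with $q=-\rho$. So $\rho\geq2$. From $c_2=1$ we get $\alpha=-q/(q+1)$, and hence
\[
c_j=\frac{(q^j-1)(q^j-\eta)}{(1-q)(q^2-1)},\qquad\eta=\rho^2-\rho-1.
\]
In particular $c_3=\rho^3+1$. As $i\geq3$, for $0\leq\xi<\rho^3$ and either parity of $i$ we have
\[
\frac{q^{i+2}-\xi}{q^i-\xi}\geq\frac{\rho^2}{1+\xi\rho^{-3}}.
\]
Use this for $\xi=1$ and $\xi=\eta$, noting that $\rho^{-3}\leq\frac18$ and $\eta\rho^{-3}\leq\frac14$. We obtain $c_{i+2}/c_i\geq\frac{32}{45}\rho^4>\rho^3+1=c_3$, a contradiction. So $a_2=0$, and Step 1 completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $B_i$ is disconnected, then $1\leq i\leq d-2$ by Lemma \ref{mixed}, and (i) or (ii) holds by Lemmas \ref{first} and \ref{middle}.

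Conversely, let $\Ga$ be a generalized hexagon. Map each vertex of $\Ga_1$ to itself and each vertex of $\Ga_2$ to its unique neighbor in $\Ga_1$. Since $c_2=1$ and $a_2=a_1$, property \eqref{star} holds, so adjacent vertices of $B_1$ have equal or adjacent images. As $\Ga_1$ is a disjoint union of $c_3\geq2$ cliques, $B_1$ is disconnected.

Finally let $\Ga=O_{d+1}$, with ground set $\Omega$. Then $x\in\Ga_{2m}$ if and only if $|x\setminus\gamma|=m$, and $x\in\Ga_{2m+1}$ if and only if $|x\cap\gamma|=m$. For $j<d$ there are no edges inside $\Ga_j$. Let $1\leq i\leq d-2$, and put $S=\gamma$ if $i$ is even and $S=\Omega\setminus\gamma$ if $i$ is odd. The two ends of any edge of $B_i$ meet $S$ in complementary subsets. So all vertices $x\in\Ga_i$ in one component have the same intersection with $S$. But $x\cap S$ ranges over all subsets of $S$ of size $|S|-\lceil i/2\rceil$, and there is more than one such subset. Hence $B_i$ is disconnected.
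\end{proof}

\section{Proof of the diameter bound}

We keep the notation of the previous section.

\begin{proof}[Proof of Theorem \ref{geo}]
We may assume that $j\geq1$, and we use induction on $h=\partial(y,z)$. The case $h\leq1$ is clear. If $C(y,z)$ meets $F_{j+1}$, or $C(z,y)$ meets $F_j$, then we move $y$ or $z$ one step along a geodesic and apply the induction hypothesis. Otherwise
\[
y\in\Ga_{j+1},\qquad z\in\Ga_j,\qquad C(y,z)\subseteq\Ga_j,\qquad C(z,y)\subseteq\Ga_{j-1}.
\]
Then $h\leq2j+1$ and $c_h\leq c_j$, so $h\leq2j$ by Lemma \ref{c3}. Apply \eqref{balC} to $y,z$ and take the inner product with $\bar\gamma$. This gives $\delta_{j-1}=r_h\delta_j$, contrary to Lemma \ref{rh}. So the required geodesic exists. Every vertex of $\Ga_j$ has a neighbor in $\Ga_{j+1}$, and the bound $d+1$ follows.

Now let $\Ga=O_{d+1}$, with ground set $\Omega$. Here $\partial(x,x')=\min(2l,\,2d+1-2l)$, where $l=|x\setminus x'|$. Put $m=\lfloor d/2\rfloor$, and let $S$ be whichever of $\gamma$ and $\Omega\setminus\gamma$ has size $2m+1$. Then $\Ga_{d-1}$ and $\Ga_d$ consist of the vertices meeting $S$ in $m+1$ and $m$ points, respectively. Choose $y,z\in\Ga_{d-1}$ that agree outside $S$ and share exactly one point of $S$. Let $y',z'\in\Ga_d$ be neighbors of $y,z$, respectively. The sets $y'\cap S=S\setminus y$ and $z'\cap S=S\setminus z$ are disjoint. Each of $y'\setminus S$ and $z'\setminus S$ is obtained from $\Omega\setminus(S\cup y)$ by deleting one point. So $|y'\setminus z'|\in\{m,m+1\}$, and $\partial(y',z')\geq d-1$. As $\Ga_{d-1}$ contains no edges, every path from $y$ to $z$ in $F_{d-1}$ has length at least $d+1$.
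\end{proof}

The exceptions in Theorem \ref{main} disappear when a third subconstituent is added.

\begin{corollary}
For $0\leq i\leq d-2$, the subgraph induced on $T_i=\Ga_i\cup\Ga_{i+1}\cup\Ga_{i+2}$ is connected.
\end{corollary}
\begin{proof}
We use induction on $i$, the case $i=0$ being clear. Suppose that $z,z'\in\Ga_i$ have equal or adjacent neighbors in $\Ga_{i-1}$, and let $y\in\Ga_{i+1}$ be adjacent to $z'$. By Theorem \ref{geo}, $y$ and $z$ are joined in $F_i$ by a path of length at most $4$. This path is too short to reach $\Ga_{i+3}$, so $z$ and $z'$ are connected in $T_i$. Hence any path in $T_{i-1}$ between two vertices of $\Ga_i$ can be replaced by a path in $T_i$. Every vertex of $T_i$ is joined to $\Ga_i$ within $T_i$, and the result follows.
\end{proof}

We close with two questions that are not settled here. The first is the problem of \cite{CK} for primitive graphs that are not $Q$-polynomial. Primitivity cannot replace the $Q$-polynomial hypothesis in Theorem \ref{main}: the Coxeter graph is primitive with girth $7$, so its $B_1$ is disconnected. The second concerns the last subconstituent alone. It has no edges if $a_d=0$, and it is disconnected in the Odd graphs \cite{CKT}. Is $\Ga_d(\gamma)$ connected in every other $Q$-polynomial distance-regular graph with $d\geq3$?

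\begin{thebibliography}{99}

\bibitem{BCN} A.E. Brouwer, A.M. Cohen and A. Neumaier, {\em Distance-Regular Graphs}, Springer, Berlin, 1989.

\bibitem{CK} S.M. Cioab\u{a} and J.H. Koolen, On the connectedness of the complement of a ball in distance-regular graphs, {\em J. Algebraic Combin.} 38 (2013), 191--195.

\bibitem{CKT} S.M. Cioab\u{a}, J.H. Koolen and P. Terwilliger, Connectivity concerning the last two subconstituents of a $Q$-polynomial distance-regular graph, arXiv:1912.06245.

\bibitem{DKT} E.R. van Dam, J.H. Koolen and H. Tanaka, Distance-regular graphs, {\em Electron. J. Combin.} (2016), \#DS22.

\bibitem{DV} B. De Bruyn and F. Vanhove, On $Q$-polynomial regular near $2d$-gons, {\em Combinatorica} 35 (2015), 181--208.

\bibitem{GGHR} A.D. Gardiner, C.D. Godsil, A.D. Hensel and G.F. Royle, Second neighbourhoods of strongly regular graphs, {\em Discrete Math.} 103 (1992), 161--170.

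\bibitem{Lewis} H.A. Lewis, Homotopy in $Q$-polynomial distance-regular graphs, {\em Discrete Math.} 223 (2000), 189--206.

\bibitem{M0} \v{S}. Miklavi\v{c}, $Q$-polynomial distance-regular graphs with $a_1=0$, {\em European J. Combin.} 25 (2004), 911--920.

\bibitem{M} \v{S}. Miklavi\v{c}, A classification of $Q$-polynomial distance-regular graphs with girth $6$, {\em Electron. J. Combin.} 32(4) (2025), \#P4.60.

\bibitem{T} P. Terwilliger, A characterization of $P$- and $Q$-polynomial association schemes, {\em J. Combin. Theory Ser. A} 45 (1987), 8--26.

\bibitem{T2} P. Terwilliger, A new inequality for distance-regular graphs, {\em Discrete Math.} 137 (1995), 319--332.

\bibitem{T3} P. Terwilliger, Kite-free distance-regular graphs, {\em European J. Combin.} 16 (1995), 405--414.

\end{thebibliography}

\end{document}
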